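# Isotropic Cosmological Singularities with Collisions. The Cauchy problem for the inhomogeneous conformal Einstein–Maxwell–Boltzmann equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a massless gas with binary collisions near an isotropic singularity, allowing also a source-free electromagnetic field and a cosmological constant. The cross-section is $s^{-\gamma/2}b(\vartheta)$ with $1<\gamma\le2$. Without assuming symmetry or smallness, we determine which limiting matter data occur at the singularity and prove that each such data set gives exactly one solution.

## 1 Introduction

Anguige and Tod (1999a,b, henceforth ATI, ATII) solved the Einstein equations with data at an isotropic singularity for polytropic fluids and for a homogeneous collisionless gas. Anguige (2000, henceforth A) removed the symmetry assumption for the gas. His datum is the limiting distribution function $f^0$ of massless particles. It must have vanishing flux and compact momentum support away from zero.

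A singularity is called isotropic when the physical metric has the form
$$\tilde g_{ab}=t^2g_{ab},\tag{1}$$
where $t$ vanishes on a hypersurface $\Sigma$, and $g$ extends to $\Sigma$ as a Lorentz metric for which $\Sigma$ is spacelike.

Tod (2003) argued formally that $f^0$ should remain free in the presence of collisions if the cross-section falls off quickly enough at high energy. The existing proofs assume spatial homogeneity. Lee, Nungesser and Tod (2020) treated FLRW models. Lee, Nungesser, Stalker and Tod (2024) treated Bianchi I models, with cross-section $s^{-\gamma/2}$, $1<\gamma<2$, and smooth $f^0$ compactly supported away from zero momentum. The same authors (2025) added a magnetic field in Bianchi I. Recent work on the massless Boltzmann equation on fixed backgrounds concerns homogeneous solutions (Lee et al. 2026) or a constant cross-section (Strain, Taylor and Velozo Ruiz 2026).

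Here we solve the inhomogeneous problem, which to our knowledge has remained open. The result goes beyond the work above in three further ways.

- It includes the scale-invariant case $\gamma=2$ and any bounded angular factor $b$.
- The support conditions on $f^0$ are replaced by polynomial bounds. At large momentum we need only decay of some order greater than four, which is the threshold for finite energy.
- The electric and magnetic fields may be inhomogeneous and of any size.

Our conditions on the data are necessary as well as sufficient. Taking $b=0$, with no Maxwell field or cosmological constant, recovers the existence and uniqueness theorem of (A) for a larger class of $f^0$.

The method of (A) does not apply directly. Collisions populate arbitrarily small momenta, where the collision frequency is unbounded. The metric also acquires fractional powers of $t$, so there is no Taylor series to start from. We use the loss term as a damping which controls small momenta, and we replace the Taylor series by an iteration that gains a fixed power of $t$ at each step.

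Several ingredients come from earlier work. Correcting an approximate solution by estimates with a large power of $t$ as weight follows Claudel and Newman (1998) and (A). Iterating in a synchronous gauge and then recovering the constraints follows Fournodavlos and Luk (2023). The reduction to wave equations is that of DeTurck (1983). A Leibniz rule for the massive collision operator, like the one in section 4.2, appears in Cao and Li (2026).

Section 2 gives the rescaled equations and the class of solutions. Section 3 fixes the gauge and identifies the data. Section 4 proves the main result, which is stated at its end as Theorem 4.1. The Appendix treats a singular wave equation.

## 2 The massless Einstein–Maxwell–Boltzmann system and conformal rescaling

We use signature $(-+++)$ and units with $8\pi G=1$. Put $x^0=t$ and
$$g=-N^2dt^2+h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt).$$
A future-directed null momentum is determined by $p=(p_i)\neq0$, with $-p_0=H=N|p|_h-\beta^ip_i$. The particles are uncharged and have distribution function $f(t,x,p)\ge0$. We write $r=|p|$ for the Euclidean norm, and $\langle r\rangle=(1+r^2)^{1/2}$.

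The physical differential cross-section is $\tilde s^{-\gamma/2}b(\vartheta)$. Here $\tilde s$ is the squared centre-of-momentum energy, $\vartheta$ is the scattering angle, and $b\ge0$ is bounded and measurable. Throughout,
$$1<\gamma\le2,\qquad \eta=\gamma/2,\qquad \delta=(\gamma-1)/2,\qquad \theta=t^{\gamma-2}.$$
If $b=0$ we take $\gamma=2$.

In an orthonormal frame, incoming momenta $p,q$ have $s=2(|p||q|-p\cdot q)$. The outgoing momenta $p',q'$ are labelled by the direction $\omega\in S^2$ of $p'$ in the centre-of-momentum frame. Define
$$Q^+(f_1,f_2)=\frac1r\iint s^{1-\eta}b\,f_1(p')f_2(q')\,d\omega\frac{d^3q}{|q|},\qquad
\nu[f]=\frac1r\iint s^{1-\eta}b\,f(q)\,d\omega\frac{d^3q}{|q|}.\tag{2}$$
Let $Q_h^+$ and $\nu_h$ be these operators written in an $h$-orthonormal frame, and put $Q_h(f,f)=Q_h^+(f,f)-\nu_h[f]f$. The measure $s^{1-\eta}b\,d\omega\,d^3p\,d^3q/(|p||q|)$ is invariant under exchange of the incoming and outgoing pairs.

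Under (1), the geodesic spray, the volume element on the null cone and $s$ each acquire a factor $t^{-2}$. The Boltzmann equation for $\tilde g$ is therefore
$$\partial_tf+\mathcal L_gf=\theta NQ_h(f,f),\qquad \mathcal L_g=\frac{\partial H}{\partial p_i}\partial_i-(\partial_iH)\frac{\partial}{\partial p_i}.\tag{3}$$

The Maxwell equations are conformally invariant. Let $[ijk]$ be the permutation symbol, and put $\mathcal E^i=\sqrt{-\det g}\,F^{0i}$, $\mathcal B^i=\frac12[ijk]F_{jk}$ and $U=(\mathcal E,\mathcal B)$. Then
$$\partial_tU=\begin{pmatrix}0&\operatorname{curl}\\-\operatorname{curl}&0\end{pmatrix}\mathsf H(g)U,\qquad \partial_i\mathcal E^i=\partial_i\mathcal B^i=0.\tag{4}$$
Here $\frac12U\cdot\mathsf H(g)U$ is the Hamiltonian density. The symmetric matrix $\mathsf H$ is positive definite when $\partial_t$ is timelike, and is then a symmetriser for (4).

The physical stress tensor is $t^{-2}T_{ab}$, where
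$$T_{ab}=\int\frac{f\,p_ap_b}{|p|_h\sqrt{\det h}}\,d^3p+F_{ac}F_b{}^c-\tfrac14g_{ab}F_{cd}F^{cd}.\tag{5}$$
It is trace-free, and it is divergence-free whenever (3) and (4) hold. The Einstein equations are
$$\mathcal R_{ab}:=\operatorname{Ric}(t^2g)_{ab}-t^{-2}T_{ab}-\Lambda t^2g_{ab}=0.\tag{6}$$

To describe the behaviour at $\Sigma$, let $Z^\alpha$ denote products of the vector fields
$$D=t\partial_t,\qquad \partial_i,\qquad Y_i=r\,\partial/\partial p_i .$$
A smooth function $u(t,x)$, $t>0$, belongs to $\mathcal A^a$ if $|Z^\alpha u|\le C_\alpha t^a$ for all $\alpha$ and small $t$. Functions in $\mathcal A^\infty=\bigcap_a\mathcal A^a$ are called *flat*.

A distribution function belongs to $\mathcal F$ if it is smooth for $p\ne0$ and, for some $0\le\kappa<\frac12$ and $L_0>4$,
$$|Z^\alpha f|\le C_\alpha\min(r^{-\kappa},r^{-L_0})\quad\text{for all }\alpha.$$
When $b=0$ we allow $0\le\kappa<4$, which admits the Planck distribution. All these conditions are local in $x$.

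**Definition 2.1.** A solution of (3)–(6), defined for $t>0$ near $\lbrace0\rbrace\times\Sigma$, has an *isotropic singularity with data* $(f^0,\mathcal E^0,\mathcal B^0)$ if the following hold near each point of $\Sigma$.

1. For some $\varepsilon>0$ we have $g-g^0\in\mathcal A^\varepsilon$, where $g^0$ is a smooth Lorentz metric with $t$-independent components for which $dt$ is timelike.
2. $0\le f\in\mathcal F$ and $F\in\mathcal A^0$.
3. $(f,\mathcal E,\mathcal B)\to(f^0,\mathcal E^0,\mathcal B^0)$ locally uniformly as $t\to0$.

Metrics that are smooth up to $\Sigma$ satisfy the first condition. Section 4.7 shows why less regularity must be allowed.

## 3 Initial data and conformal gauge fixing

Replace $t$ by $N(0,x)^{1/2}t$ and rescale $g$ so that (1) still holds. This makes the initial lapse equal to one. A change $x^i\mapsto x^i+tc^i(x)$ then removes the initial shift. We may thus assume $g^0=-dt^2+h^0(x)$ and $\varepsilon\le1$.

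**Lemma 3.1.** *Near each point of $\Sigma$ there is a unique map $\Phi(\sigma,y)=(\sigma+\sigma z^0,\ y^i+\sigma z^i)$ with $z\in\mathcal A^\varepsilon$ such that*
$$\Phi^*\tilde g=\sigma^2(-d\sigma^2+h),\qquad h-h^0\in\mathcal A^\varepsilon .$$

*Proof.* A geodesic of $\tilde g$ with proper time $\sigma^2/2$ and momentum $\xi_a$ satisfies
$$\frac{dx^a}{d\sigma}=\sigma t^{-2}g^{ab}\xi_b,\qquad \frac{d\xi_a}{d\sigma}=-\tfrac12\sigma\,\partial_a(t^{-2}g^{bc})\xi_b\xi_c .$$
Substitute $(t,x)=\Phi(\sigma,y)$ and $\xi_a=\sigma(\zeta_a-\delta_a^0)$. For $w=(z,\zeta)$ this gives $\sigma\partial_\sigma w=B(y)w+\varrho(\sigma,y,w)$, where $B$ acts by
$$(z^0,\zeta_0,z^i,\zeta_i)\mapsto\big(-3z^0-\zeta_0,\ 3z^0+\zeta_0,\ -z^i+(h^0)^{ij}\zeta_j,\ -\zeta_i\big).$$
The remainder obeys $\varrho(\cdot,\cdot,0)\in\mathcal A^\varepsilon$ and $\partial_w\varrho=O(\sigma^\varepsilon+|w|)$.

The matrix $B$ has a simple eigenvalue $0$, and its other eigenvalues are $-1$ and $-2$. Hence $(\sigma/\sigma')^B$ is bounded for $\sigma'\le\sigma$. On a short interval, the map
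$$w\mapsto\int_0^\sigma(\sigma/\sigma')^B\varrho\,\frac{d\sigma'}{\sigma'}$$
is therefore a contraction on a ball in the norm $\sup\sigma^{-\varepsilon}|w|$. Differentiating the equation shows that its fixed point lies in $\mathcal A^\varepsilon$.

The quantity $\tilde g^{ab}\xi_a\xi_b$ is conserved and tends to $-1$. It follows that $\xi_a\partial x^a/\partial y^i$ is also conserved, and it tends to $0$. This gives the stated form of the metric. Conversely, for any $\Phi$ as in the statement the curves $y=\text{const}$ are geodesics with $w=O(\sigma^\varepsilon)$, which proves uniqueness. ∎

These coordinate changes preserve the classes $\mathcal A^a$ and $\mathcal F$, and they preserve the data. We call $g=-dt^2+h$ the *synchronous gauge*.

In this gauge put $K=\frac12h^{-1}Dh$ and $P^i{}_j=h^{ik}T_{kj}$. The Gauss–Codazzi equations give
$$\mathcal S:=t^2h^{-1}(\mathcal R_{ij})=DK+K+(\operatorname{tr}K)(I+K)+t^2h^{-1}\operatorname{Ric}(h)+I-P-\Lambda t^4I,\tag{7}$$
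$$t^2\mathcal R_{0i}=t\big(\nabla_jK^j{}_i-\partial_i\operatorname{tr}K\big)+\frac1{\sqrt{\det h}}\Big(\int fp_i\,d^3p+[ijk]\mathcal E^j\mathcal B^k\Big).\tag{8}$$

For a solution, letting $t\to0$ in (7) shows that $P=I$ on $\Sigma$. The Maxwell part of $P$ has the form $\rho I$ minus a non-negative matrix of rank at most two and trace $2\rho$. It therefore cannot equal $I$ by itself. Together with the limits of (4) and (8), this shows that the data must satisfy
$$f^0(x,\cdot)\not\equiv0,\qquad \partial_i\mathcal E^{0i}=\partial_i\mathcal B^{0i}=0,\qquad \int f^0p_i\,d^3p+[ijk]\mathcal E^{0j}\mathcal B^{0k}=0\tag{9}$$
at every $x$. None of these conditions involves a metric. We call smooth data with $0\le f^0\in\mathcal F$ *admissible* if they satisfy (9).

Let $P^0(h)$ be $P$ computed from the data and a metric $h$. The next lemma extends the determination of the initial metric in (ATII). Tod (2003), who considered Yang–Mills fields, obtained the corresponding statement for small fields.

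**Lemma 3.2.** *For admissible data there is a unique Riemannian metric $h^0$ with $P^0(h^0)=I$, and it is smooth. The operator*
$$\mathcal MX=-\frac d{d\lambda}\Big|_{\lambda=0}P^0(h^0e^{2\lambda X})$$
*on $h^0$-symmetric endomorphisms is symmetric and positive definite, and $\mathcal MI=4I$.*

*Proof.* At fixed $x$ consider
$$\mathcal H(h)=\int f^0|p|_h\,d^3p+\frac{h(\mathcal E^0,\mathcal E^0)+h(\mathcal B^0,\mathcal B^0)}{2\sqrt{\det h}}+\sqrt{\det h}.$$
Its derivative along $he^{2\lambda X}$ at $\lambda=0$ is $\sqrt{\det h}\,\operatorname{tr}\big((I-P^0(h))X\big)$.

Along such a curve the last two terms are sums of exponentials in $\lambda$ with non-negative coefficients, so they are convex. With $e=p/|p|_h$, the first term has second derivative
$$\int f^0|p|_h\big(2|Xe|^2-(e\cdot Xe)^2\big)\,d^3p.$$
This is positive for $X\neq0$, because $f^0$ is positive on an open set. Any two metrics are joined by such a curve, so there is at most one critical point.

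On a sublevel set of $\mathcal H$, the first term bounds $h^{-1}$ from above and the last bounds $\det h$. The sublevel sets are thus compact, and a minimum $h^0$ exists. The Hessian there is $\sqrt{\det h^0}\operatorname{tr}(X\mathcal MX')$, which gives the symmetry and positivity of $\mathcal M$. The implicit function theorem gives smoothness in $x$. Finally, $P^0(e^{2\lambda}h)=e^{-4\lambda}P^0(h)$, so $\mathcal MI=4I$. ∎

## 4 The Cauchy problem for the conformal field equations near $\Sigma$

We first solve the matter equations for a given metric. This turns the stress tensor into a functional $T[g]$. We then solve the Einstein equations up to a flat error and remove that error.

### 4.1 Localisation and norms

Fix admissible data and a point $x_0\in\Sigma$. Regard a coordinate ball about $x_0$ as a subset of $\mathbb T^3$. On the ball, $\mathcal E^0$ and $\mathcal B^0$ are curls. Cut off their potentials, and also $f^0$, leaving all three unchanged on a smaller ball $O$.

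Let $j(x)$ be the left side of the last equation in (9) for the cut-off data. It vanishes on $O$. Take $\chi\in C_0^\infty(O)$ with $0\le\chi\le1$ and $\chi=1$ near $x_0$, and add $(1-\chi)\pi^{-3/2}e^{-|p+j|^2}$ to the distribution function. The result is admissible data on $\mathbb T^3$ which agree with the original data near $x_0$. Until section 4.6 we work on $\mathbb T^3$, with $t\le1$ and $g^0=-dt^2+h^0$.

Choose $4<L<L_0$. If $b\ne0$, choose $\mu$ with $\kappa+\eta/2<\mu<(1+\eta)/2$, so that
$$\eta/2<\mu<1,$$
and put $\varpi=1+r^{-\eta}$. If $b=0$, choose $\kappa<\mu<4$ and put $\varpi=1$. With $m(r)=r^\mu\langle r\rangle^{L-\mu}$, define
$$\|\phi\|_k^2=\sum_{|\alpha|\le k}\int|Z^\alpha\phi|^2m^2\,\frac{d^3p}{r^3}\,d^3x .$$
The norms $\|\phi\|_{k,\pm}$ carry the additional weight $\varpi^{\pm1}$.

For functions of $(t,x)$, and for functions homogeneous of degree zero in $p$, $\|\cdot\|_k$ denotes the analogous unweighted norm on $\mathbb T^3$ or $\mathbb T^3\times S^2$. All these norms include $D$-derivatives and are functions of $t$. We also write $[g]_k=\|g\|_k+\sum_i\|\partial_ig\|_k$.

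In the variables $(x,p/r,\log r)$, Sobolev's inequality gives, for $n$ of degree zero,
$$\sup m|\phi|\le C\|\phi\|_4,\qquad\sup|n|\le C\|n\|_3,\qquad\|n\phi\|_{0,+}\le C\|n\|_0\|\phi\|_{3,+}.\tag{10}$$
The last inequality also holds without the subscripts $+$. All the norms $\|f^0\|_{k,+}$ are finite. Conversely, a function whose norms $\|\cdot\|_{k,+}$ are all bounded lies in $\mathcal F$.

Fix a small convex neighbourhood of $g^0$, in the uniform norm, on which $dt$ and $\partial_t$ are uniformly timelike. A metric on $(0,t_*]\times\mathbb T^3$ is *$M$-bounded* if it lies in this neighbourhood, belongs to $\mathcal A^0$, and satisfies
$$\sup_t[g]_{12}+\int_0^{t_*}\sup_x|\partial_tg|\,dt\le M .$$

### 4.2 The collision operator

This subsection is needed only when $b\neq0$. We write $|\cdot|_0$ and $|\cdot|_-$ for the norms of order zero in $p$ alone.

**Lemma 4.1.** *The operators (2) satisfy:*

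1. $Q^+(1/m,1/m)\le Cr^{-\eta}\langle r\rangle^{-L}$*, and this function has finite norm* $|\cdot|_-$.
2. $|Q^+(\phi,1/m)|_-+|Q^+(1/m,\phi)|_-\le C|\phi|_0$.
3. $r^\eta\nu[\phi]$ *is homogeneous of degree zero and is bounded by* $C|\phi|_0$.

*Proof.* We may take $b=1$ and $\phi\ge0$. Then $Q^+$ is symmetric in its arguments. Put $r_1=|q|$, $r_2=|p'|$, $r_3=|q'|$ and $E=r+r_1=r_2+r_3$.

After integration over the azimuthal angles,
$$\frac{d^3q}{|q|}=\frac{\pi\,dr_1\,ds}{r},\qquad d\omega=\frac{4\pi\,dr_2}{\sqrt{E^2-s}}.$$
The range of $s$ is $0\le s\le s_*=4\min(rr_1,r_2r_3)$. We have $s_*\le4E\min(r,r_1,r_2,r_3)$ and
$$\int_0^{s_*}s^{1-\eta}(E^2-s)^{-1/2}ds\le2s_*^{2-\eta}/E.$$
Hence, for any non-negative function $W$ of the energies,
$$\frac1r\iint s^{1-\eta}W\,d\omega\frac{d^3q}{|q|}\le\frac C{r^2}\iint W\min(r,r_1,r_2,r_3)^{2-\eta}E^{1-\eta}\,dr_2\,dr_3 .\tag{11}$$

For part 1, take $W=1/(m(r_2)m(r_3))$. If $r\le1$, bound the minimum by $r$. The remaining integral converges because $\mu<1$.

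If $r\ge1$, assume by symmetry that $r_2\ge r_3$, so that $r_2\ge r/2$. Bounding the minimum by $r_3$ gives
$$Cr^{-2}\int_0^\infty\frac{r_3^{2-\eta}}{m(r_3)}dr_3\int_{r/2}^\infty\frac{r_2^{1-\eta}}{m(r_2)}dr_2\le Cr^{-\eta-L}.$$
The norm $|\cdot|_-$ of the resulting bound is finite because $2\mu>\eta$.

For part 2, the Cauchy–Schwarz inequality gives
$$Q^+(\phi,1/m)^2\le Q^+(1/m,1/m)\,Q^+(m\phi^2,1/m).$$
By part 1,
$$|Q^+(\phi,1/m)|_-^2\le C\int\rho(r)\,Q^+(m\phi^2,1/m)\,d^3p,\qquad
\rho(r)=\begin{cases}r^{2\mu-3},&r\le1,\\ r^{L-3-\eta},&r\ge1.\end{cases}$$
Exchange the incoming and outgoing momenta and apply (11). The right side is then at most $C\int m\phi^2r^{-2}J(r)\,d^3p$, where
$$J(r)=\int_0^\infty\frac{E^{1-\eta}}{m(r_1)}\int_0^E\rho(r_2)\min(r,r_1,r_2)^{2-\eta}\,dr_2\,dr_1 .$$

Since $2\mu>\eta$, the inner integral is at most $C+C\min(r,r_1)^{2-\eta}\langle E\rangle^{L-2-\eta}$. The first term contributes at most $C\langle r\rangle^{1-\eta}$ to $J$. Splitting the $r_1$-integral at $\langle r\rangle$, the second contributes at most
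$$C\langle r\rangle^{L-1-2\eta}\int_0^{\langle r\rangle}\frac{r_1^{2-\eta}}{m(r_1)}dr_1+Cr^{2-\eta}\int_{\langle r\rangle}^\infty r_1^{-1-2\eta}dr_1 .$$
Thus $J\le C\langle r\rangle^{L-1}\le Cm/r$, where the last step uses $\mu<1$. This proves part 2.

For part 3, write
$$r^\eta\nu[\phi]=\Big(\int b\,d\omega\Big)\int\Big(2-\frac{2p\cdot q}{|p||q|}\Big)^{1-\eta}|q|^{-\eta}\phi(q)\,d^3q\tag{12}$$
and apply the Cauchy–Schwarz inequality. ∎

Now put
$$\mathcal G(g,f)=NQ_h^+(f,f),\qquad n(g,f)=Nr^\eta\nu_h[f].$$
By (12), the first condition in (9) and compactness, $n(g,f^0)$ has a positive lower bound. It follows that $n(g,f)\ge c>0$ whenever $\|f-f^0\|_{12}$ is smaller than a fixed constant.

**Lemma 4.2.** *For $k\ge12$,*
$$\|\mathcal G(g,f)-\mathcal G(g',f')\|_{k,-}+\|n(g,f)-n(g',f')\|_k\le C\big(\|g-g'\|_k+\|f-f'\|_k\big),$$
*where $C$ depends only on bounds for $\|g\|_{k-1}$, $\|f\|_{k-1}$, $\|g'\|_{k+5}$ and $\|f'\|_{k+5}$.*

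*Proof.* The $Y_i$ generate the boosts of the null cone, and $rQ^+$ and $r\nu$ are Lorentz covariant. Therefore
$$Y_i\big(rQ^+(f_1,f_2)\big)=rQ^+(Y_if_1,f_2)+rQ^+(f_1,Y_if_2),\qquad Y_i(r\nu[f])=r\nu[Y_if].$$
With $A=h^{1/2}$ we have $Q_h^+(f_1,f_2)=Q^+(f_1\circ A,f_2\circ A)\circ A^{-1}$. A derivative falling on $A$ produces one derivative of $h$ times a combination of the $Y_i$ with smooth coefficients of degree zero.

It follows that, for $|\alpha|\le k$, $|Z^\alpha(NQ_h^+(f_1,f_2))|$ is bounded by a sum of terms
$$C|Z^{\alpha_1}g|\cdots|Z^{\alpha_l}g|\;Q_h^+\big(|Z^\beta f_1|,|Z^{\beta'}f_2|\big).$$
No factor has order above $k$, and the orders of any two factors add up to at most $k+1$.

Every factor except the highest therefore has order at most $(k+1)/2$. By (10) it is bounded pointwise by a norm of order $k-1$. We take the highest factor in $L^2$. If it is a derivative of $f_1$ or $f_2$ we use part 2 of Lemma 4.1, and otherwise we use part 1.

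To estimate the difference, first change $f$ to $f'$ using bilinearity. Then change $g$ to $g'$ by differentiating along the segment between them, which costs one further derivative of $f'$. Each resulting term contains a factor $f-f'$ or $g-g'$. If some other factor has the highest order, write that factor as its primed value plus a difference. This gives the stated dependence of $C$.

The argument for $n$ is the same, using part 3 of Lemma 4.1. ∎

### 4.3 The matter equations on a given background

The transport operator has the form $\mathcal L_g=\mathbf a\cdot(\partial_i,Y_i)$. Its coefficients $\mathbf a$ have degree zero in $p$ and depend smoothly on $g$ and its *spatial* derivatives. Consider
$$\partial_t\psi+\mathcal L_g\psi+\theta nr^{-\eta}\psi=R+\theta S,\qquad\psi|_{t=0}=0.\tag{13}$$
Here $n\ge c>0$ has degree zero, and the term containing $n$ is absent if $b=0$.

Assume that $\|\mathbf a\|_k$, $\|n\|_k$, $\|R\|_k$ and $\|S\|_{k,-}$ are bounded for every $k$. Integration along characteristics gives a unique solution. Put
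$$\mathfrak E_k(t)=\sup_{(0,t]}\|\psi\|_k+\Big(\int_0^t\theta\|\psi\|_{k,+}^2\,dt'\Big)^{1/2}.$$

**Lemma 4.3.** *For $k\ge1$,*
$$\mathfrak E_k(t)\le C\int_0^t\|R\|_k\,dt'+C\Big(\int_0^t\theta\|S\|_{k,-}^2\,dt'\Big)^{1/2},\tag{14}$$
$$\|\psi(t)\|_{k,+}\le C\sup_{(0,t]}\big(\|R\|_{k+1}+\|S\|_{k+1,-}\big).\tag{15}$$
*The constants depend on $c$ and on bounds for $\mathbf a,n$ of order $k+3$ and $k+4$ respectively.*

*For $k\ge12$, (14) also holds with $C$ depending only on $c$ and bounds of order $k-1$, provided $\|\mathbf a\|_k\|\psi\|_7$ is added to $\|R\|_k$ and $\|n\|_k\|\psi\|_{6,+}$ is added to $\|S\|_{k,-}$.*

*Proof.* First cut off $R$ and $S$ to the region $t\ge1/j$, $1/j\le r\le j$, using cut-offs whose $Z$-derivatives are bounded uniformly in $j$. Then $\psi$ vanishes near $t=0$ and has compact momentum support, so the calculations below are justified. The general case follows from dominated convergence and Fatou's lemma.

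The divergence of $\mathcal L_g$ with respect to $m^2r^{-3}d^3p\,d^3x$ is bounded, and $\theta\ge1$. Multiplying (13) by $\psi$ therefore gives
$$\frac d{dt}\|\psi\|_0^2+c\theta\|\psi\|_{0,+}^2\le C\theta\|\psi\|_0^2+2\|R\|_0\|\psi\|_0+C\theta\|S\|_{0,-}^2 .$$

Next multiply (13) by $t$, apply $Z^\alpha$, and divide by $t$. Since $Dt=t$ and $D(t\theta)=(\gamma-1)t\theta$, the function $Z^\alpha\psi$ satisfies an equation of the form (13). Its sources are bounded by derivatives of $R$ and $S$ of order at most $|\alpha|$, together with two kinds of commutator term:

- in $R$, terms $|Z^\beta\mathbf a||Z^{\alpha'}\psi|$ with $|\beta|,|\alpha'|\le|\alpha|$ and $|\beta|+|\alpha'|\le|\alpha|+1$;
- in $S$, terms $r^{-\eta}|Z^\beta n||Z^{\alpha'}\psi|$ with $|\alpha'|<|\alpha|$ and $|\beta|+|\alpha'|\le|\alpha|$.

We have $\|r^{-\eta}v\|_{0,-}\le\|v\|_{0,+}$. So, with the coefficients taken in the supremum norm, terms of the second kind are controlled by the damping at order $|\alpha|-1$. They can be absorbed if we use the energy $e_k=\sum_{|\alpha|\le k}\lambda^{|\alpha|}\|Z^\alpha\psi\|_0^2$ with $\lambda>0$ small. This yields
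$$e_k'+c'\theta\|\psi\|_{k,+}^2\le C\theta e_k+C\|R\|_ke_k^{1/2}+C\theta\|S\|_{k,-}^2 .\tag{16}$$
As $\theta$ is integrable, (14) follows.

For the last assertion of the lemma, use the supremum norm only when $|\beta|\le k-4$. In the remaining terms $|\alpha'|\le4$ for the first kind and $|\alpha'|\le3$ for the second. The last inequality in (10) then gives the two additional sources.

To prove (15), let $M'$ be the supremum on its right side. By (14), $\|\psi\|_{k+1}\le CM't^\delta$. Since $D$ is among the fields $Z$,
$$|e_k'|\le Ct^{-1}\|\psi\|_{k+1}^2\le CM'^2\theta .$$
Insert this in (16) and divide by $\theta$. ∎

**Proposition 4.4.** *For each $M$ there is $t_M>0$ with the following property. For every $M$-bounded metric $g$ on $(0,t_*]\times\mathbb T^3$ with $t_*\le t_M$, equations (3) and (4) have a unique solution $0\le f[g]\in\mathcal F$, $U[g]\in\mathcal A^0$ with the given data. All the norms $\|f[g]\|_{k,+}$ are bounded.*

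*For $k\ge12$,*
$$\|f[g]-f^0\|_k+\|U[g]-U^0\|_k\le Ct^\delta,\tag{17}$$
*with $C$ depending on $M$ and $\sup[g]_k$. For two such metrics,*
$$\|f[g]-f[g']\|_k+\|U[g]-U[g']\|_k\le C\int_0^t[g-g']_k\,dt'+Ct^\delta\sup_{(0,t]}\|g-g'\|_k,\tag{18}$$
*with $C$ depending on $M$, on $\sup[g]_{k-1}$, and on finitely many of the bounds $\sup[g']_l$.*

*Proof.* *Existence.* We use the classical iteration with the loss term on the left. Set $f_0=f^0$, and let $f_{j+1}$ have data $f^0$ and solve
$$\partial_tf_{j+1}+\mathcal L_gf_{j+1}+\theta n(g,f_j)r^{-\eta}f_{j+1}=\theta\,\mathcal G(g,f_j).$$
Then $f_{j+1}\ge0$. The function $\psi_{j+1}=f_{j+1}-f^0$ solves (13) with
$$R=-\mathcal L_gf^0,\qquad S=\mathcal G(g,f_j)-n(g,f_j)r^{-\eta}f^0 .$$
Lemma 4.2, with $(g',f')=(g^0,f^0)$, bounds $\|S\|_{k,-}$ and $\|n\|_k$ by $C(1+\|g\|_k+\|\psi_j\|_k)$.

Suppose $\|\psi_j\|_{12}$ is small enough that $n\ge c$. By (14) and (15), $\|\psi_{j+1}\|_7$ and $\|\psi_{j+1}\|_{6,+}$ are bounded in terms of $M$. The last part of Lemma 4.3 then gives $\|\psi_{j+1}\|_{12}\le C(M)t^\delta$. This closes the induction on $j$ if $t_M$ is small.

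For $k>12$ the same estimate reads
$$\|\psi_{j+1}(t)\|_k^2\le C_k\int_0^t\theta\,\big(1+\|\psi_j\|_k^2\big)\,dt',$$
where $C_k$ depends on $\sup[g]_k$ and on the bounds already obtained at order $k-1$. By induction on $k$, we get $\|\psi_j\|_k\le Ct^\delta$ uniformly in $j$ on the whole interval. Estimate (15) then bounds every $\|f_j\|_{k,+}$.

The difference $f_{j+1}-f_j$ solves (13) with $R=0$ and
$$S=\mathcal G(g,f_j)-\mathcal G(g,f_{j-1})-\big(n(g,f_j)-n(g,f_{j-1})\big)r^{-\eta}f_j .$$
By Lemma 4.2, (10) and (14),
$$\|f_{j+1}-f_j\|_k^2\le C\int_0^t\theta\|f_j-f_{j-1}\|_k^2\,dt'.$$
The iteration therefore converges in every norm $\|\cdot\|_k$, and the limit satisfies (17).

The same inequality for the difference of two solutions proves uniqueness in $\mathcal F$. For this one chooses $\mu$ and $L$ to suit both solutions; the iterates do not depend on that choice.

*Dependence on the metric.* Let $f=f[g]$, $f'=f[g']$ and $\phi=f-f'$. Then $\phi$ solves (13) with $n=n(g,f)$ and
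$$R=(\mathcal L_{g'}-\mathcal L_g)f',\qquad S=\mathcal G(g,f)-\mathcal G(g',f')-\big(n(g,f)-n(g',f')\big)r^{-\eta}f'.$$
Hence $\|R\|_k\le C[g-g']_k$ and $\|S\|_{k,-}\le C(\|g-g'\|_k+\|\phi\|_k)$.

Both $\|\phi\|_7$ and $\|\phi\|_{6,+}$ are bounded. The additional sources in Lemma 4.3 therefore satisfy
$$\|\mathbf a\|_k\|\phi\|_7\le C\big(\|\phi\|_7+[g-g']_k\big),$$
$$\|n\|_k\|\phi\|_{6,+}\le C\big(\|\phi\|_{6,+}+\|g-g'\|_k+\|\phi\|_k\big).$$
The terms $\|\phi\|_7$ and $\|\phi\|_{6,+}$ contribute at most $C\mathfrak E_7$, which is estimated by (14). Gronwall's inequality now gives (18) for $f$.

*The Maxwell field.* Equation (4) is linear and symmetric hyperbolic, and it preserves the divergence conditions. The same argument applies to it with $n=S=0$ and with $\mathsf H(g)$ inserted in the energy. The only new term contains $\partial_t\mathsf H$, which is integrable in time because $g$ is $M$-bounded. The difference $U[g]-U[g']$ has a source bounded in $\|\cdot\|_k$ by $C[g-g']_k$. ∎

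Let $T[g]$ be the resulting stress tensor. The moments in (5) are controlled by $|f|_0$, since $\mu<4<L$. Thus $T[g]\in\mathcal A^0$. Moreover, $\|T[g]-T[g']\|_k$ is bounded by $C\|g-g'\|_k$ plus the right side of (18), with the same dependence of the constants.

### 4.4 Approximate solutions of the field equations

For a synchronous metric with $h-h^0\in\mathcal A^\varepsilon$, let $\mathcal S(h)$ be (7) evaluated with $T[g]$. This is defined for small $t$. On $h^0$-symmetric endomorphisms define
$$\mathcal IX=(D^2+D)X+(D\operatorname{tr}X)I+\mathcal MX .$$

**Lemma 4.5.** *For each $a>0$, $\mathcal I$ is a bijection of $\mathcal A^a$. Suppose that $0<\varepsilon\le\delta$, that $h,h'\in h^0+\mathcal A^\varepsilon$, and that $h-h'=2h^0X\in\mathcal A^a$ with $a\ge\varepsilon$. Then*
$$\mathcal S(h)-\mathcal S(h')-\mathcal IX\in\mathcal A^{a+\varepsilon}.\tag{19}$$

*Proof.* By Lemma 3.2, $\mathcal I$ acts as $(D+2)^2$ on multiples of $I$. On trace-free endomorphisms it acts as $D^2+D+\mathcal M$, with $\mathcal M$ positive definite. So $\mathcal IX=V$ is a system
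$$D(X,DX)=B(x)(X,DX)+(0,V)$$
in which all eigenvalues of $B$ have negative real part. Its only bounded solution is
$$(X,DX)=\int_0^1\lambda^{-B}\big(0,V(\lambda t)\big)\,\frac{d\lambda}\lambda .\tag{20}$$
The matrix $\lambda^{-B}$ and its $x$-derivatives are $O(\lambda^{c})$ for some $c>0$. Hence (20) preserves $\mathcal A^a$.

For (19), note that $K-K'-DX\in\mathcal A^{a+\varepsilon}$. The terms of (7) that are quadratic in $K$ differ by an element of $\mathcal A^{a+\varepsilon}$, and the curvature terms differ by an element of $\mathcal A^{a+2}$.

By (18), the matter fields of the two metrics differ by $O(t^{a+\delta})$ in every norm. By (17), they are within $O(t^\delta)$ of the data. Consequently $P-P'+\mathcal MX\in\mathcal A^{a+\varepsilon}$. ∎

**Lemma 4.6.** *There is a synchronous metric $\hat g=-dt^2+\hat h$ with $\hat h-h^0\in\mathcal A^\delta$ for which the tensor (6), evaluated with $T[\hat g]$, is flat.*

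*Proof.* Put $h_0=h^0$. By Lemma 3.2 and (17), $\mathcal S(h_0)\in\mathcal A^\delta$.

Suppose that $h_j-h^0\in\mathcal A^\delta$ and $\mathcal S(h_j)\in\mathcal A^{(j+1)\delta}$. As $\mathcal S(h_j)$ is $h_j$-symmetric, its $h^0$-antisymmetric part lies in $\mathcal A^{(j+2)\delta}$. Let $\mathcal IX_j$ equal minus its $h^0$-symmetric part, and put $h_{j+1}=h_j+2h^0X_j$. By (19), $\mathcal S(h_{j+1})\in\mathcal A^{(j+2)\delta}$.

Now use Borel's construction: multiply $X_j$ by a cut-off $\chi(t/t_j)$, with $t_j\to0$ rapidly, and sum. This gives $\hat h$ with $\hat h-h_j\in\mathcal A^{(j+1)\delta}$ for every $j$. By (19) again, $\mathcal S(\hat h)$ is flat, and hence so is $\mathcal R_{ij}$.

It remains to treat the constraints. The tensor $T[\hat g]$ is conserved exactly, so the trace reverse of $\mathcal R_{ab}$ is divergence-free for $t^2\hat g$. Put
$$v=(\det\hat h)^{1/2},\qquad V=t^4v^2\mathcal R_{00},\qquad W_i=t^2v\,\mathcal R_{0i}.$$
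Modulo flat terms, the divergence identity reads
$$\partial_tV=2t^2v^2\nabla^i(W_i/v),\qquad \partial_tW_i=\tfrac12t^{-2}v\,\partial_i(V/v^2).$$
We have $V\in\mathcal A^2$ because $\mathcal R_{00}\in\mathcal A^{-2}$. By (8), (9) and (17), $W\in\mathcal A^\delta$. In particular, both vanish at $t=0$.

If $V\in\mathcal A^a$ with $a\ge2$, integrating the second equation gives $W\in\mathcal A^{a-1}$. Integrating the first then gives $V\in\mathcal A^{a+2}$. So $V$ and $W$ are flat. ∎

### 4.5 Solving the reduced equations and recovering the Einstein equations

We seek $g=\hat g+u$ with $u$ flat. Let $\Gamma$ and $\hat\Gamma$ be the connections of $\tilde g=t^2g$ and $t^2\hat g$, and put $\mathcal W^c=\tilde g^{ab}(\Gamma-\hat\Gamma)^c_{ab}$. The reduced equations are
$$\mathcal R_{ab}=\tilde\nabla_{(a}\mathcal W_{b)},\tag{21}$$
where $\mathcal R$ is evaluated with $T[g]$.

By DeTurck's identity, $\operatorname{Ric}(\tilde g)_{ab}-\tilde\nabla_{(a}\mathcal W_{b)}$ equals $-\frac12\tilde g^{cd}\hat\nabla_c\hat\nabla_d\tilde g_{ab}$, plus terms quadratic in $\hat\nabla\tilde g$, plus terms linear in the curvature of $\hat\Gamma$. Here $\hat\nabla\tilde g=\hat\nabla(t^2u)$. The coefficients $\hat\Gamma$ lie in $\mathcal A^{-1}$, and their curvature lies in $\mathcal A^{-2}$. Multiplying (21) by $2t^2$ therefore gives
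$$t^2g^{ab}\partial_a\partial_bu=\mathcal N(t,x,u,t\partial u)-2\big(T[\hat g+u]-T[\hat g]\big)+2t^2\mathcal R[\hat g].\tag{22}$$
The function $\mathcal N$ is smooth in its last two arguments, vanishes when they do, and is of class $\mathcal A^0$ in $(t,x)$.

The last term of (22) is flat by Lemma 4.6. The stress term satisfies hypothesis (A2) of the Appendix, by Proposition 4.4 and the inequality $t[u]_k\le C(\|u\|_k+\|t\partial u\|_k)$. Theorem A.1 thus provides a flat solution $u$ for small $t$.

Since $T[g]$ is conserved, the Bianchi identity applied to (21) gives
$$\Box_{\tilde g}\mathcal W^a+\operatorname{Ric}(\tilde g)^a{}_b\mathcal W^b=0.$$
After multiplication by $t^4$, this is a linear homogeneous equation of the form (A1). The field $\mathcal W$ is flat, so it vanishes by the uniqueness statement of Theorem A.1.

Hence $(g,f[g],U[g])$ solves (3)–(6), and it satisfies Definition 2.1. Lemma 3.1 puts this solution in synchronous gauge.

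### 4.6 Uniqueness and patching

Let
$$\Omega=\lbrace|x-x_0|<R_0-c_0t,\ 0<t\le t_*\rbrace,$$
where $c_0$ exceeds the coordinate speed of light of all metrics under consideration and $c_0t_*<R_0/2$.

The difference estimates of Proposition 4.4 and Theorem A.1 remain valid with $\mathbb T^3$ replaced by the slices of $\Omega$. Indeed, the collision operator is local in $x$, the Sobolev constants of the slices are uniform, and the lateral boundary terms in the energy identities have the favourable sign. Formula (20) involves only earlier points with the same $x$. So Lemma 4.5 also holds on $\Omega$.

Let $(g',f',F')$ be any solution satisfying Definition 2.1 near $x_0$ with the given data. Put it in synchronous gauge. By section 3 its initial metric is $h^0$, so $h'-h^0\in\mathcal A^\varepsilon$ for some $0<\varepsilon\le\delta$.

Extend $h'$ to $\mathbb T^3$ by cutting off $h'-h^0$ outside a small $\Omega$. By local uniqueness for the matter equations, the matter fields on $\Omega$ are $f[g']$ and $U[g']$. Thus $\mathcal S(h')=0$ on $\Omega$.

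Write $h'-\hat h=2h^0X$. If $X\in\mathcal A^a$ on $\Omega$ with $a\ge\varepsilon$, then (19) gives $\mathcal IX\in\mathcal A^{a+\varepsilon}$, and so $X\in\mathcal A^{a+\varepsilon}$. It follows that $h'-\hat h$ is flat on $\Omega$. After shrinking $\Omega$ and cutting off again, we may assume that it is flat on $\mathbb T^3$.

Next we seek a wave map $\Psi^c=x^c+tz^c$ from $\tilde g'=t^2g'$ to $t^2\hat g$:
$$\tilde g'^{ab}\Big(\partial_a\partial_b\Psi^c-\Gamma'^d_{ab}\partial_d\Psi^c+\hat\Gamma^c_{de}(\Psi)\,\partial_a\Psi^d\partial_b\Psi^e\Big)=0 .$$
Multiplied by $t^3$, this is an equation of the form (A1) for $z$. It has no non-local term, and its source $tg'^{ab}(\Gamma'-\hat\Gamma)^c_{ab}$ is flat. It therefore has a flat solution, and $\Psi$ is a diffeomorphism for small $t$.

We then have $\Psi_*\tilde g'=t^2(\hat g+u')$ with $u'$ flat, and $\mathcal W=0$ for this metric. The transformed matter fields keep their class and their data. On a smaller $\Omega$ they are therefore $f[\hat g+u']$ and $U[\hat g+u']$.

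So $u'$ solves (22) there, and $u'=u$ near $x_0$. By the uniqueness in Lemma 3.1, $(g',f',F')$ is exactly the synchronous form of the solution in section 4.5.

Now return to the original manifold $\Sigma$. We have a synchronous solution near each of its points, and any two of these agree near $t=0$ on their overlap. Passing to a locally finite refinement and shortening the time intervals, we obtain a single solution on a neighbourhood of $\lbrace0\rbrace\times\Sigma$.

### 4.7 Behaviour at the singularity

Locally, the synchronous solution differs from $\hat h$ by a flat tensor, so it suffices to study $\hat h=h^0+2h^0X$. Define
$$\Pi^i{}_j=\frac1{\sqrt{\det h^0}}\int Q_{h^0}(f^0,f^0)\frac{p^ip_j}{|p|_{h^0}}\,d^3p .$$
This is trace-free, because collisions conserve energy.

Integrate (3) and (4) in time for the metric $g^0$. By (17) and Lemma 4.2, the corresponding moment of $Q_{h^0}(f,f)$ equals $\Pi$ modulo $\mathcal A^\delta$. Hence
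$$\mathcal S(h^0)+\frac{t^{\gamma-1}}{\gamma-1}\Pi\in\mathcal A^{\min(3\delta,1)}.$$

Apply (19) with $h=\hat h$ and $h'=h^0$. Taking $a=\delta$ gives $X\in\mathcal A^{2\delta}=\mathcal A^{\gamma-1}$. Taking $a=2\delta$ then gives, for $\gamma<2$,
$$h-h^0-2t^{\gamma-1}h^0X_1\in\mathcal A^{\min(3\delta,1)},\qquad \big(\gamma(\gamma-1)+\mathcal M\big)X_1=\frac{\Pi}{\gamma-1}.\tag{23}$$
Thus, when $\gamma<2$ and $\Pi\ne0$, the synchronous metric is not differentiable at $\Sigma$. The exponent agrees with the Bianchi I expansion of Lee et al. (2024).

Finally, suppose $b=0$. If $g$ is smooth up to $t=0$, then so are $f[g]$, $U[g]$ and $T[g]$. Formula (20) also preserves smoothness. So every $h_j$ is smooth up to $t=0$, and hence so are $\hat h$ and $h$.

We have proved the following.

**Theorem 4.1.** *Let $\Sigma$ be a paracompact 3-manifold, $\Lambda\in\mathbb R$, $1<\gamma\le2$, and let $b\ge0$ be bounded and measurable. Let $f^0\in\mathcal F$ be non-negative on $T^*\Sigma\setminus0$, and let $\mathcal E^0,\mathcal B^0$ be smooth.*

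*The massless Einstein–Maxwell–Boltzmann equations with cross-section $\tilde s^{-\gamma/2}b(\vartheta)$ have a solution with an isotropic singularity and these data, in the sense of Definition 2.1, if and only if (9) holds. In that case:*

1. *Any two such solutions are related near $\Sigma$ by a diffeomorphism which is the identity on $\Sigma$. In synchronous gauge they coincide near $\Sigma$.*
2. *In that gauge $\tilde g=t^2(-dt^2+h)$ with $h-h^0\in\mathcal A^{\gamma-1}$, where $h^0$ is the metric of Lemma 3.2. For $\gamma<2$ the first correction is given by (23).*
3. *If $b=0$, then $h$, $f$ and $F$ are smooth up to $t=0$.*

The lower limit on $\gamma$ is sharp, by the mechanism identified in Tod (2003). For $\gamma=1$, equation (3) shows that $t\,df/dt$ tends to $Q_{h^0}(f^0,f^0)$ along characteristics. So $f$ can have a limit only if $Q_{h^0}(f^0,f^0)=0$, and $f^0$ is no longer free.

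## Appendix

For a vector-valued function $u$ on $(0,t_*]\times\mathbb T^3$, put $y_k(u)=\|u\|_k+\|t\partial u\|_k$. Here $\partial$ includes $\partial_t$.

**Theorem A.1.** *Consider*
$$t^2A^{ab}(t,x,u)\partial_a\partial_bu=\mathcal N(t,x,u,t\partial u)+\mathcal T[u]+\xi,\tag{A1}$$
*under the following hypotheses.*

- *The source $\xi$ is flat, and $\mathcal N(t,x,0,0)=0$.*
- *For small $(u,t\partial u)$, the functions $A$ and $\mathcal N$ are bounded together with all their derivatives under $D$, $\partial_i$ and the remaining arguments.*
- *$A^{ab}$ is the inverse of a metric in the neighbourhood fixed in section 4.1.*
- *For all small $t_*$, the map $\mathcal T$ is defined on flat $u$ with $y_{12}(u)\le t^2$. It has smooth values and $\mathcal T[0]=0$. For $k\ge12$,*
$$\|\mathcal T[u]-\mathcal T[u']\|_k\le C\sup_{(0,t]}y_k(u-u')+C\int_0^ty_k(u-u')\frac{dt'}{t'},\tag{A2}$$
*where $C$ depends only on bounds for $y_{k-1}(u)/t$ and for finitely many $y_l(u')/t$.*

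*Then (A1) has a flat solution for small $t$, and any two flat solutions agree for small $t$.*

*Proof.* Let $u$ be flat with $y_{12}(u)\le t^2$. Consider the linear equation $t^2A^{ab}(u)\partial_a\partial_bv=S$, with $S$ and $v$ flat.

Since $t\partial A$ is bounded, the usual energy identity gives $Dy_0(v)\le C(y_0(v)+\|S\|_0)$ for an equivalent form of $y_0$. Commuting with $Z^\alpha$, $|\alpha|\le k$, produces terms $Z^\beta A\cdot t^2\partial^2Z^{\alpha'}v$ with $|\alpha'|<|\alpha|$ and $|\beta|+|\alpha'|\le|\alpha|$.

Take $Z^\beta A$ in the supremum norm if $|\beta|\le k-3$, and in $L^2$ otherwise. For $k\ge12$ this gives
$$y_k(v)\le C\int_0^t\big(y_k(v)+\|S\|_k+\|u\|_k\,y_5(v)\big)\frac{dt'}{t'},\tag{A3}$$
with $C$ depending on a bound for $y_{k-1}(u)$.

Put $\mathcal Y_{k,\ell}(v)=\sup_t t^{-\ell}y_k(v)$. In this norm, integration against $dt'/t'$ gains a factor $1/\ell$. For large $\ell$, (A3) therefore bounds $\mathcal Y_{k,\ell}(v)$ by $C\sup t^{-\ell}\|S\|_k$. Cut off $S$ near $t=0$, solve the resulting regular Cauchy problem with zero data, and remove the cut-off. This shows that the linear equation has a flat solution for every flat $S$.

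Now set $u_0=0$, and let $u_{j+1}$ be the flat solution of
$$t^2A^{ab}(u_j)\partial_a\partial_bu_{j+1}=\mathcal N(t,x,u_j,t\partial u_j)+\mathcal T[u_j]+\xi .$$
By (A2) with $u'=0$ and by (A3), for $\ell\ge2$,
$$\mathcal Y_{k,\ell}(u_{j+1})\le\frac{C_k}\ell\Big(\mathcal Y_{k,\ell}(u_{j+1})+\mathcal Y_{k,\ell}(u_j)+\sup_t t^{-\ell}\|\xi\|_k\Big).\tag{A4}$$
The last term of (A3) has been handled as follows. For $k=12$ it is at most $y_{12}(u_{j+1})$. For $k>12$ it is at most $Cy_k(u_j)$, once the bound at order $12$ is known. Thus $C_{12}$ is a fixed constant. For $k>12$, $C_k$ depends only on the bounds at order $k-1$. None of these constants depends on $\ell$.

Choose $\ell\ge\max(2,4C_{12})$, and then choose $t_*$ so small that $t^{-\ell}\|\xi\|_{12}\le1$. Then (A4) gives $\mathcal Y_{12,\ell}(u_j)\le1$ for all $j$, so the iteration is well defined.

For each higher $k$ in turn, take any $\ell\ge\max(2,4C_k)$. Then (A4) reads
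$$\mathcal Y_{k,\ell}(u_{j+1})\le\tfrac13\mathcal Y_{k,\ell}(u_j)+\text{const}.$$
So all the norms $\mathcal Y_{k,\ell}(u_j)$ are bounded uniformly in $j$, on the same time interval.

Subtracting consecutive equations and using these bounds gives
$$\mathcal Y_{k,\ell}(u_{j+1}-u_j)\le\frac{C_k'}\ell\big(\mathcal Y_{k,\ell}(u_{j+1}-u_j)+\mathcal Y_{k,\ell}(u_j-u_{j-1})\big).$$
For large $\ell$ this is a contraction. The iteration therefore converges in every $\mathcal Y_{k,\ell}$ to a flat solution.

For two flat solutions $u$ and $u'$, the same estimate gives
$$\mathcal Y_{12,\ell}(u-u')\le\frac C\ell\,\mathcal Y_{12,\ell}(u-u')<\infty$$
for all large $\ell$. Hence $u=u'$. ∎

## References

- K. Anguige, 2000, *Isotropic cosmological singularities III. The Cauchy problem for the inhomogeneous conformal Einstein–Vlasov equations*, Ann. Phys. 282, 395; gr-qc/9903018.
- K. Anguige, K. P. Tod, 1999a, *Isotropic cosmological singularities I*, Ann. Phys. 276, 257; gr-qc/9903008.
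- K. Anguige, K. P. Tod, 1999b, *Isotropic cosmological singularities II*, Ann. Phys. 276, 294; gr-qc/9903009.
- C. Cao, X. Li, 2026, *Global stability of vacuum for the relativistic Vlasov–Maxwell–Boltzmann system*, arXiv:2601.04018.
- C. M. Claudel, K. P. Newman, 1998, *The Cauchy problem for quasi-linear hyperbolic evolution problems with a singularity in the time*, Proc. R. Soc. Lond. A 454, 1073.
- D. M. DeTurck, 1983, *Deforming metrics in the direction of their Ricci tensors*, J. Differential Geom. 18, 157.
- G. Fournodavlos, J. Luk, 2023, *Asymptotically Kasner-like singularities*, Amer. J. Math. 145; arXiv:2003.13591.
- H. Lee, E. Nungesser, P. Tod, 2020, *The massless Einstein–Boltzmann system with a conformal gauge singularity in an FLRW background*, Class. Quantum Grav. 37; arXiv:1903.06067.
- H. Lee, E. Nungesser, J. Stalker, P. Tod, 2024, *Well-posedness of anisotropic and homogeneous solutions to the Einstein–Boltzmann system with a conformal gauge singularity*, J. Differential Equations 411; arXiv:2305.15902.
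- H. Lee, E. Nungesser, J. Stalker, P. Tod, 2025, *Homogeneous solutions to the Einstein-matter equations with a magnetic field and a conformal gauge singularity*, Rev. Mat. Complut. 38, 733; arXiv:2408.10736.
- H. Lee, E. Nungesser, J. Stalker, P. Tod, 2026, *The massless Boltzmann equation in Minkowski spacetime*, arXiv:2606.30437.
- R. M. Strain, M. Taylor, R. Velozo Ruiz, 2026, *Future global stability of Maxwell–Jüttner equilibria and vacuum for the massless Boltzmann equation on FLRW spacetimes*, arXiv:2606.00175.
- K. P. Tod, 2003, *Isotropic cosmological singularities: other matter models*, Class. Quantum Grav. 20, 521; gr-qc/0209071.
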